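\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bW}{\boldsymbol W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\title{\bf Normalized clustering peak solutions for Schr\"odinger equations with continuous potentials and nonlinearities}
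\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $\ell$-peak solutions of
\[
-\e^2\Delta v+V(x)v=f(v)+\lambda v,\qquad \int_{\R^N}v^2=\alpha\e^N,
\]
whose peaks cluster at a local maximum of $V$. C.~Zhang and X.~Zhang obtained such solutions when $f(s)/s$ is increasing, $f$ is logarithmic at the origin, and $V$ is a $C^1$ function satisfying a condition on its gradient. We remove the logarithmic assumption, so that the peaks may have compact support, and we allow $V$ to be merely continuous. The result holds whenever $\alpha/\ell$ is below the sharp critical mass, and all peaks converge to one ground state of mass $\alpha/\ell$. If the gradient condition on $V$ is kept, the monotonicity of $f(s)/s$ can be removed instead. Nonlinearities with $f(s)/s\to0$ are covered as well. Mild regularity of $f$ away from the origin is required in the first result when $N=2$, and in the second when $N=1$.
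\end{abstract}

\section{Introduction and main results}

This paper concerns semiclassical states of prescribed mass for the Schr\"odinger equation
\begin{equation}\label{eq:main}
\begin{cases}
-\e^2\Delta v+V(x)v=f(v)+\lambda v,\\
\int_{\R^N}v^2=\alpha\e^N.
\end{cases}
\end{equation}
Here $N\ge1$, $\e>0$ is small, and $\lambda\in\R$ and $v\in H^1(\R^N)$ are unknown. We look for solutions with $\ell$ peaks, all close to a local maximum of $V$. The natural profiles for the peaks are the \emph{ground states}, by which we mean the bounded nonnegative minimizers of
\[
E_m=\inf\Big\{J(u)=\frac12\int_{\R^N}|\nabla u|^2-\int_{\R^N}F(u)\ \Big|\ u\in H^1(\R^N),\ \int_{\R^N}u^2=m\Big\},\qquad F(s)=\int_0^{|s|}f.
\]
A ground state solves $-\Delta U=f(U)+\lambda U$ for some multiplier $\lambda$. For the existence theory of the autonomous problem we refer to \cite{Sh,JL} when $f(s)/s\to0$ as $s\to0$, and to \cite{ZZ,MS,GS} when $f(s)/s\to-\infty$.

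Without the mass constraint, clusters at a local maximum were found by Kang and Wei \cite{KW} through a Lyapunov--Schmidt reduction. Variational constructions which need no nondegeneracy are due to del Pino and Felmer \cite{DF2} and to Byeon and Tanaka \cite{BT}. With the mass constraint, reduction methods have been applied to power nonlinearities; see for instance \cite{PPVV,GLWY}. Multi-bump solutions with compact support were recently obtained in \cite{ZZ2} for an unconstrained sublinear equation. To our knowledge, the best result on clusters for \eqref{eq:main} with a general nonlinearity is that of C.~Zhang and X.~Zhang \cite{ZZ}. It involves the following conditions.
\begin{enumerate}
\item[(F1)] $f\in C([0,\infty))$ and $f(0)=0$.
\item[(F2)] $f(s)/s\to-\infty$ as $s\to0^+$.
\item[(F3)] $\limsup_{s\to\infty}f(s)/s^{1+4/N}\le c_0$ for some $c_0\in[0,\infty)$.
\item[(F4)] $f(s)/s$ is strictly increasing on $(0,\infty)$.
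\item[(F5)] $f\in C^1(0,\infty)$, and $f'(s)=\sigma_0\log s+O(1)$ as $s\to0^+$ for some $\sigma_0>0$.
\end{enumerate}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+4/N}$, and put
\[
m_*=c_0^{-N/2}\int_{\R^N}Q^2\qquad(m_*=\infty\ \text{ if }c_0=0).
\]
The strength of the absorption near the origin is measured by
\[
k(s)=\inf_{0<t\le s}\Big(-\frac{f(t)}t\Big),\qquad
\varrho(s)=\int_{\min\{s,1\}}^1\frac{\mathrm dt}{t\sqrt{1+k^+(t)}}.
\]
For the potential we consider three conditions.
\begin{enumerate}
\item[(V1)] There are $\theta\in(0,1)$ and $C_V>0$ such that $V(x)\ge-\theta k(s)$ whenever $\varrho(s)\ge C_V(1+|x|)$.
\item[(V2)] $V\in C(\R^N)$, and $V_0:=\max_{\overline\Omega}V>\max_{\partial\Omega}V$ for some bounded open set $\Omega$. We write $\cV=\{x\in\Omega\mid V(x)=V_0\}$.
\item[(V3)] $V\in C^1(\Omega)$, and $\cV$ has arbitrarily small open neighborhoods $O$ with $\nabla V\ne0$ on $\partial O$.
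\end{enumerate}
Under (F2), condition (V1) holds if $V$ is bounded below. It holds for every $V$ if $\varrho(0^+)<\infty$. Under (F5) the function $k$ is comparable to $\varrho^2$ near $0$, and (V1) is equivalent to the condition $\liminf_{|x|\to\infty}V(x)|x|^{-2}>-\infty$ used in \cite{ZZ}.

Theorem 1.2 of \cite{ZZ} gives $\ell$-peak solutions under all of (F1)--(F5) and (V1)--(V3), for
\[
0<\alpha<\alpha_N=(2+4/N)^{-N/2}m_*.
\]
The limit profiles there solve the autonomous equation and have total mass $\alpha$, but their individual masses are not determined. Condition (F5) also excludes $f(s)=-s^{q-1}+s^{p-1}$ with $1<q<2$, which is one of the two examples motivating \cite{ZZ}. Our first result needs neither (F5) nor (V3).

\begin{theorem}\label{th:1}
Assume {\rm(F1)--(F4), (V1)} and {\rm(V2)}. If $N=2$, assume also that $f$ is locally Dini continuous on $(0,\infty)$. Let $\ell\ge1$ and $0<\alpha<\ell m_*$. Then for all small $\e>0$ there are a solution $(\lambda_\e,v_\e)$ of \eqref{eq:main} with $v_\e\ge0$ and points $x_\e^1,\dots,x_\e^\ell$ with the following properties.
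\begin{enumerate}
\item $\dist(x_\e^j,\cV)\to0$ for each $j$. For each small fixed $s>0$ and all sufficiently small $\e$, the set $\{v_\e>s\}$ has exactly $\ell$ components, and each contains one of the points $x^j_\e$.
\item Every sequence $\e\to0$ has a subsequence along which
\[
\lambda_\e\to\lambda+V_0,\qquad \Big\|v_\e(\e\,\cdot)-\sum_{j=1}^\ell U_j(\cdot-x^j_\e/\e)\Big\|_{H^1}\to0,
\]
where $U_1,\dots,U_\ell$ are ground states of mass $\alpha/\ell$ with multiplier $\lambda$.
\item There is $C>0$ such that $\min_j|x-x_\e^j|\le C\e\big(1+\varrho(v_\e(x))\big)$ whenever $v_\e(x)>0$.
\end{enumerate}
Moreover, $U_1=\dots=U_\ell$ in {\rm(ii)}.
\end{theorem}

Theorem \ref{th:1} contains \cite[Theorem 1.2]{ZZ}; see Remark \ref{rem:recover}. The mass range is larger by the factor $\ell(2+4/N)^{N/2}$, and Remark \ref{rem:sharp} shows that it cannot be enlarged further. If $\varrho(0^+)<\infty$, as for $-s^{q-1}+s^{p-1}$, then (iii) says that $v_\e$ is supported in $\ell$ balls of radius $O(\e)$.

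For the potentials considered in \cite{ZZ} we can remove both (F4) and (F5).

\begin{theorem}\label{th:2}
Assume {\rm(F1)--(F3), (V1)} and {\rm(V2)}. Suppose that either $N\ge2$ and {\rm(V3)} holds, or $N=1$ and $f$ is locally Lipschitz on $(0,\infty)$. Then for $\ell\ge1$, $0<\alpha<\ell m_*$ and all small $\e$, problem \eqref{eq:main} has a nonnegative solution satisfying {\rm(i)--(iii)} of Theorem \ref{th:1}.
\end{theorem}

The same proof applies to nonlinearities which are superlinear at the origin, such as $s^3-s^5$.

\begin{theorem}\label{th:3}
Theorems \ref{th:1} and \ref{th:2} remain true if {\rm(F2)} and {\rm(V1)} are replaced by the following assumptions: $f(s)/s\to0$ as $s\to0^+$, $E_{\alpha/\ell}<0$, and $\inf_{\R^N}V>V_0+\lambda$ for the multiplier $\lambda$ of every ground state of mass $\alpha/\ell$.
\end{theorem}

We do not know whether (F4) and (V3) can be dropped simultaneously when $N\ge2$. Nor do we know whether the Dini and Lipschitz conditions above are needed.

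We now describe the proof. Its outline comes from \cite{BT,ZZ}: one deforms a family of test functions inside a neighborhood of the approximate solutions, and applies a degree argument to the positions and masses of the peaks. In \cite{ZZ}, condition (F5) provides a $C^1$ functional, Gaussian asymptotics for the interaction, and the divergence of the rescaled distances between peaks. None of these is available here, and the last one can be false (Remark \ref{rem:touch}).

We treat $\lambda$ as an independent variable, as Hirata and Tanaka \cite{HT} do. We then glue peaks by taking their maximum, so that the interaction has a sign without any asymptotic analysis. The deformation is a heat flow in a large ball, with a penalization in the spirit of \cite{DF1}. This flow preserves an $L^1$ bound, which controls the singular part of the energy. Limit profiles are classified by Brock's continuous Steiner symmetrization \cite{Br}.

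The main difficulty in removing (V3) is that a peak might slide to a lower value of $V$ while its profile gains the same amount of energy. We show that under (F4) the solutions near a ground state are determined by their multipliers (Proposition \ref{prop:unique}). An estimate on the total variation of their masses then excludes this exchange (Lemma \ref{lem:isolate}).

\begin{notation}
We write $|u|_p$ for the $L^p(\R^N)$ norm, $\|u\|$ for the $H^1(\R^N)$ norm, and $M(u)=|u|_2^2$. Further, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, $a^+=a\vee0$, $B_R=B(0,R)$ and $O^\beta=\{x\mid\dist(x,O)\le\beta\}$. The letters $C,c$ denote positive constants which may change from line to line.
\end{notation}

\section{The autonomous problem}

The three theorems are proved together, and from now on we assume the hypotheses of one of them. Put $m=\alpha/\ell$. Let $\lambda_*=\infty$ under (F2) and $\lambda_*=0$ in Theorem \ref{th:3}. Thus $m<m_*$ and $E_m<\lambda_*m/2$. Set
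\[
h_\lambda(s)=f(s)+\lambda s,\qquad H_\lambda(s)=F(s)+\tfrac\lambda2s^2,\qquad S_\lambda=J-\tfrac\lambda2M,
\]
and consider, for $\lambda<\lambda_*$,
\begin{equation}\label{eq:auto}
-\Delta W=h_\lambda(W),\qquad 0\le W\in H^1(\R^N)\cap L^\infty(\R^N),\quad W\ne0.
\end{equation}
A solution determines its multiplier, which we denote by $\lambda(W)$. We call $W$ a \emph{bump} if $W\wedge s$ is radially nonincreasing for some $s>0$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:bump}
Let $W$ solve \eqref{eq:auto}, and let $h_\lambda<0$ on $(0,3\delta]$.
\begin{enumerate}
\item $W$ is a finite sum of translated bumps with multiplier $\lambda$ and with disjoint positivity sets.
\item If $W$ is a bump, then $\max W\ge3\delta$ and $W\wedge2\delta$ is radially nonincreasing. If moreover {\rm(F4)} holds or $N=1$, then $W$ is radial, $h_\lambda(W(0))>0$, and $W'(r)<0$ whenever $r>0$ and $W(r)>0$.
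\item The bumps with multipliers in a compact subset of $(-\infty,\lambda_*)$ and with given bounds on $|W|_2$ and $|W|_\infty$ decay exponentially, uniformly, and form a compact subset of $H^1\cap L^1\cap C_b^1$. The functions $\lambda(\cdot)$, $M$ and $J$ are continuous on this set.
\end{enumerate}
\end{lemma}

Let $\cK$ be the set of bumps which are ground states of mass $m$. For a bump $W$ define
\[
b(W)=S_{\lambda(W)}(W)+\tfrac12\lambda(W)m-E_m .
\]
The following lemma adapts known arguments; compare \cite{Sh,ZZ} for (i), \cite{JL,DST} for (ii), and \cite{BJ} for (iv).

\begin{lemma}\label{lem:ground}
\begin{enumerate}
\item $\cK$ is nonempty and compact.
\item $b(W)\ge0$ for every bump $W$, with equality if and only if $W\in\cK$.
\item If $\Lambda'>\max_\cK\lambda$, then $E_{m'}\ge E_m-\frac{\Lambda'}2(m-m')$ for all $m'\le m$ close to $m$.
\item Let $U\in\cK$. Every neighborhood of $U$ in $H^1\cap L^1\cap L^\infty$ contains a continuous path $\gamma(t)$, $t\in[-1,1]$, of nonnegative, uniformly Lipschitz and uniformly exponentially decaying functions such that
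\[
S_{\lambda(U)}(\gamma(t))\le S_{\lambda(U)}(U),\qquad S_{\lambda(U)}(\gamma(\pm1))<S_{\lambda(U)}(U),\qquad M(\gamma(-1))<m<M(\gamma(1)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the sharp inequality $|u|_{2+4/N}^{2+4/N}\le\frac{N+2}N\big(M(u)/M(Q)\big)^{2/N}|\nabla u|_2^2$ of \cite{We}. With (F3) and $m<m_*$, it gives $J(u)\ge c|\nabla u|_2^2-C$ when $M(u)$ is close to $m$. So there is a radially nonincreasing minimizing sequence which converges to some $U$, weakly in $H^1$ and strongly in $L^{2+4/N}$.

Fix $\mu\in(2E_m/m,\lambda_*)$. Then $H_\mu^+(s)\le Cs^{2+4/N}$, and Fatou's lemma gives $S_\mu(U)\le E_m-\mu m/2<0$. In particular $U\ne0$. If $M(U)<m$, then $U(\cdot/t)$ has mass $m$ for some $t>1$, and $S_\mu(U(\cdot/t))\le t^NS_\mu(U)<E_m-\mu m/2$. This is impossible, so $U$ is a minimizer.

If $N=1$, then $U$ is bounded. If $N\ge2$, then $U$ is locally bounded away from $0$, and variations in $C_c^\infty(\R^N\setminus\{0\})$ give $-\Delta U=h_\lambda(U)$ there for some $\lambda$. A point has zero capacity, so $-\Delta U\le C(1+U^{4/N})U$ in $\R^N$, and $U$ is bounded by the subsolution estimate.

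Variations in $C_c^\infty(\R^N)$ show that any bounded nonnegative minimizer solves the equation in $\R^N$. The Pohozaev identity \cite{BL} reads $S_\lambda(U)=\frac1N|\nabla U|_2^2$, that is,
\[
\lambda m=2E_m-\tfrac2N|\nabla U|_2^2 .
\]
Hence $\lambda<2E_m/m<\lambda_*$ and $U\in\cK$. By dilation, $\limsup_{m'\to m}E_{m'}\le E_m$. Therefore the bounds just obtained for $\|U\|$, $\lambda$ and $|U|_\infty$ are uniform for ground states with masses $m'$ near $m$. By Lemma \ref{lem:bump}(iii), $\cK$ is compact, and minimizing bumps of mass $m'\to m$ accumulate only on $\cK$.

(ii) Let $\lambda=\lambda(W)$. For $t\in\R$ put $W_t(x)=W(e^{-t}x)$ if $N\ge2$, and $W_t(x)=W((|x|-t)^+)$ if $N=1$. Then $S_\lambda(W_t)\le S_\lambda(W)$. For $N\ge2$ this follows from the Pohozaev identity, and for $N=1$ from $W'^2=-2H_\lambda(W)$. The mass of $W_t$ increases from $0$ to $\infty$. Choosing $t$ with $M(W_t)=m$, we get $b(W)\ge0$, and equality implies that $W_t$ is a ground state.

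For $t\ne0$, however, $W_t$ does not solve $-\Delta u=h_{\lambda'}(u)$ in $\{W_t>0\}$ for any $\lambda'$. If $N\ge2$, this would make $h_\lambda$ linear on the range of $W$, whereas $h_\lambda<0$ near $0$ and $\int h_\lambda(W)W>0$. If $N=1$, then $W_t$ has a corner for $t<0$, and $t>0$ would force $\lambda'=\lambda$ and $h_\lambda(W(0))=0$. Hence $b(W)=0$ implies $W\in\cK$. The converse is clear.

(iii) For a minimizing bump $W$ of mass $m'$, part (ii) says that $E_{m'}\ge E_m-\frac12\lambda(W)(m-m')$. By the end of the proof of (i), $\lambda(W)\le\Lambda'$ when $m'$ is close to $m$.

(iv) Take the path $U_t$, $|t|\le t_0$, with $t_0$ small. By the proof of (ii), at each endpoint there is $\varphi\in C_c^\infty(\{U_{\pm t_0}>0\})$ along which $S_{\lambda(U)}$ has negative derivative. Add a short segment in that direction at each end, and reparametrize.
\end{proof}

\section{Preliminaries for the proof of the main theorems}

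Replacing $V$ by $V-V_0$ and $\lambda$ by $\lambda-V_0$, we assume that $V_0=0$. This changes (V1) only by an additive constant. With $u(x)=v(\e x)$, we have to solve
\begin{equation}\label{eq:scaled}
-\Delta u+V(\e x)u=f(u)+\lambda u,\qquad M(u)=\alpha.
\end{equation}
We distinguish two cases, which together cover all three theorems.
\begin{description}
\item[Case I.] Either (F4) holds, with $f$ locally Dini continuous on $(0,\infty)$ if $N=2$; or $N=1$ and $f$ is locally Lipschitz on $(0,\infty)$.
\item[Case II.] Case I does not occur, $N\ge2$, and (V3) holds.
\end{description}

Put $\Lambda=\max_\cK\lambda+4\sigma$ with $\sigma\in(0,\frac12)$. If $\lambda_*=0$, we take $\sigma$ so small that $\Lambda<\inf V$, and we set $\theta=\frac12$. Let
\[
\kappa(s)=\Lambda+\tfrac{1-\theta}2k^+(s).
\]
Since $f(s)/s\le-k(s)$ and $k(0^+)=\lambda_*$, there is $\delta\in(0,\frac13)$ such that
\begin{equation}\label{eq:delta}
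f(s)-V(x)s\le-\kappa(s)s\quad\text{for }0<s\le3\delta,\quad\text{provided that }x\in\overline\Omega\ \text{ or }\ \varrho(s)\ge C_V(1+|x|).
\end{equation}
If $\lambda_*=0$, the inequality holds for all $x$.

Let $K=3+\max_\cK|U|_\infty$. Let $\cB$ be the compact set of bumps satisfying
\[
|W|_\infty\le K,\qquad|W|_2\le\sqrt\alpha+1,\qquad\min_\cK\lambda-1\le\lambda(W)\le\Lambda-2\sigma-\min_{\overline\Omega}V.
\]
Then $\cK\subset\cB$. By \eqref{eq:delta}, $h_{\lambda(W)}(s)\le-2\sigma s$ on $(0,3\delta]$ for all $W\in\cB$. Distances in $\cB$ are measured in $H^1\cap L^\infty$. We fix $U_0\in\cK$ and write $\lambda_0=\lambda(U_0)$ and $E_*=\ell E_m$.

\subsection{The limit system}

Let $\cT$ be the compact set of all $(\lambda,\bW)=(\lambda,W_1,\dots,W_\ell)\in\R\times\cB^\ell$ such that
\begin{equation}\label{eq:T}
\sum_jM(W_j)=\alpha,\qquad\lambda(W_j)\ge\lambda\ \text{ for all }j,\qquad\sum_jb(W_j)=\frac m2\sum_j\big(\lambda(W_j)-\lambda\big).
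\end{equation}
A peak located at $x_j\in\Omega$ will have $\lambda(W_j)=\lambda-V(x_j)$. The last condition in \eqref{eq:T} is equivalent to the energy identity $\sum_jS_{\lambda(W_j)}(W_j)+\lambda\alpha/2=E_*$.

Let $\cK_*\subset\cT$ be the set of $(\lambda,U_1,\dots,U_\ell)$ with $U_j\in\cK$ and $\lambda(U_j)=\lambda$ for all $j$. In Case I we require in addition that $U_1=\dots=U_\ell$. The following proposition is proved in the Appendix.

\begin{proposition}\label{prop:unique}
In Case I, every $U\in\cK$ has a neighborhood in $\cB$ on which $W\mapsto\lambda(W)$ is injective. Regard $M$ and $b$ there as functions of $\lambda$. Then $M+C\lambda$ is nondecreasing for some $C$, and $\mathrm db/\mathrm d\lambda=\frac12(m-M)$ on every interval of multipliers.
\end{proposition}

\begin{lemma}\label{lem:isolate}
In Case I, every neighborhood of $\cK_*$ contains a compact, relatively open subset $\cX$ of $\cT$ with $(\lambda_0,U_0,\dots,U_0)\in\cX$.
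\end{lemma}

\begin{proof}
Consider continuous maps $\lambda\mapsto U^\lambda\in\cK$, defined on intervals containing $\lambda_0$, with $\lambda(U^\lambda)=\lambda$ and $U^{\lambda_0}=U_0$. By local injectivity, two such maps agree where both are defined. So there is a maximal one, defined on an interval $I_0$. Its cluster set at an endpoint is connected and lies in a finite fiber of $\lambda|_\cK$, and hence is a point. Thus $I_0$ is compact.

The multiplier is injective on $\{U^\lambda\mid\lambda\in I_0\}$ and locally injective near this compact set. It is therefore injective on a compact neighborhood $Z$ of this set in $\cB$. We regard $M$ and $b$ as continuous functions on $\lambda(Z)$. We have $M=m$ on $I_0$, and $M+C\lambda$ is nondecreasing near the endpoints of $I_0$. After shrinking $Z$, it follows that
\begin{equation}\label{eq:var}
\Var(M;I)\le\frac m{4\ell}\qquad\text{for every interval }I\subset\lambda(Z)\text{ containing }\lambda_0.
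\end{equation}

Let $\mathcal C$ be the component of $(\lambda_0,U_0,\dots,U_0)$ in $\cT\cap(\R\times Z^\ell)$. The multipliers $\lambda(W_j)$ occurring in $\mathcal C$ fill a compact interval $I\ni\lambda_0$. Put $\tau=\max_{\mathcal C}\max_j(\lambda(W_j)-\lambda)$. By \eqref{eq:T},
\[
\tfrac m2\tau\le\ell\max_Ib .
\]
Each $t\in I$ occurs in a tuple whose multipliers lie in $[t-\tau,t+\tau]$ and whose masses have mean $m$. So $M$ takes the value $m$ in $I\cap[t-\tau,t+\tau]$, and
\[
|M(t)-m|\le\Var(M;I\cap[t-\tau,t+\tau]).
\]
Since $b(\lambda_0)=0$, Proposition \ref{prop:unique}, Fubini's theorem and \eqref{eq:var} give
\[
\max_Ib\le\frac12\int_I|M-m|\le\tau\Var(M;I)\le\frac{m\tau}{4\ell}.
\]
Hence $\tau=0$ and $b=0$ on $I$. By Lemma \ref{lem:ground}(ii) and maximality, $I\subset I_0$. Thus $\mathcal C\subset\cK_*$, and $\mathcal C$ lies in the interior of $\R\times Z^\ell$. A component of a compact metric space has arbitrarily small neighborhoods which are both open and closed. Any sufficiently small one can be taken as $\cX$.
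\end{proof}

\subsection{Local centers}

For $u\in L^2$, $\bW\in\cB^n$ and $y\in(\R^N)^n$, put
\[
D(u;\bW,y)=\Big|u-\sum_jW_j(\cdot-y_j)\Big|_2+\sum_{i<j}\big|W_i(\cdot-y_i)\wedge W_j(\cdot-y_j)\big|_2 .
\]
We call the terms of the second sum the \emph{overlaps}. Small overlap replaces the usual requirement that the peaks be far apart.

\begin{lemma}\label{lem:match}
For every $\eta>0$ there is $\rho>0$ with the following property. Let $\bW\in\cB^\ell$ and $\bW'\in\cB^n$ satisfy $D(u;\bW,y)\le\rho$ and $D(u;\bW',y')\le\rho$. Then $n=\ell$ and, after a permutation, $|y_j-y_j'|+\dist(W_j,W_j')\le\eta$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bump}, there is $r_0\in(0,1)$ such that all elements of $\cB$ exceed $2\delta$ on $B_{10r_0}$. So $n$ is bounded, and small overlaps force $|y_i-y_j|\ge10r_0$ for $i\ne j$, and likewise for $y'$.

Consider a sequence with $\rho\to0$. Translate by any one of the centers and pass to a local limit along a subsequence. We obtain two representations of one function as a sum of translated bumps with disjoint positivity sets. In both, the summands are the restrictions of the function to the components of its positivity set. So the summands and their centers coincide. Thus every term of either family is matched in the limit by exactly one term of the other, and the lemma follows.
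\end{proof}

Let $\rho_0$ correspond to $\eta=r_0$. Call $y$ \emph{admissible} for $u$ if $D(u;\bW,y)<\rho_0$ for some $\bW\in\cB^\ell$. This is an open condition on $u\in L^2$. Two admissible tuples can be matched within distance $r_0$ in exactly one way. Averaging matched tuples with a partition of unity, we obtain a continuous map $u\mapsto\Upsilon(u)$ into the unordered $\ell$-tuples of distinct points. It is defined whenever $u$ has an admissible tuple, and it lies within $r_0$ of every such tuple. We call the points of $\Upsilon(u)$ the \emph{centers} of $u$.

\subsection{The penalized functional}

Let $\bar f(s)=f(s)-A_0(s-K+1)^+$, where $A_0>0$ is so large that $\bar f(K)-VK\le-\Lambda K$ on $\overline\Omega$. For $0<s\le K$ set
\[
f_\e(x,s)=\begin{cases}\bar f(s)-V(\e x)s,&\e x\in\Omega,\\
\min\{\bar f(s)-V(\e x)s,\,-\kappa(s)s\},&\e x\notin\Omega,\end{cases}
\]
and let $f_\e(x,0)=0$. Denote by $\bar F$ and $F_\e$ the primitives vanishing at $s=0$. By \eqref{eq:delta}, there is $C_0$ such that
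\begin{equation}\label{eq:fe}
f_\e(x,s)\le-\Lambda s+C_0s1_{\{s>\delta\}},\qquad f_\e(x,K)\le-\Lambda K .
\end{equation}
Since $k^+(s)s\le|f(s)|$, we also have $|f_\e(x,s)+V^+(\e x)s|\le2|f(s)|+Cs$. Hence for each $\eta>0$,
\begin{equation}\label{eq:L1}
|\bar F(s)|+\big|\tfrac12f_\e(x,s)s-F_\e(x,s)\big|\le\eta s+C_\eta s^2,
\end{equation}
uniformly in $x$ and $\e$.

From now on $R$ is any radius with $B_R\supset\Omega/\e$, and all estimates are uniform in $R$. Put
\[
\mathcal A=\{u\in H_0^1(B_R)\mid0\le u\le K,\ |u|_1\le C_1\},\qquad C_1=\ell(|U_0|_1+1)+\frac{C_0(\sqrt\alpha+1)^2}{2\sigma\delta}.
\]
For $z=(\lambda,u)\in\R\times\mathcal A$ define
\[
\Gamma(z)=\frac12|\nabla u|_2^2-\int F_\e(x,u)-\frac\lambda2\big(M(u)-\alpha\big).
\]
We use the gradient with respect to $\R\times L^2$. Thus
\[
|\nabla\Gamma(z)|^2=\tfrac14(M(u)-\alpha)^2+\|\Delta u+f_\e(x,u)+\lambda u\|_{L^2(B_R)}^2,
\]
with the value $+\infty$ if $u\notin H^2(B_R)$.

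Let $\cX\subset\cT$ be a compact set which contains $(\lambda_0,U_0,\dots,U_0)$ and lies within distance $\sigma$ of $\cK_*$. Let $O$ be an open neighborhood of $\cV$, and let $\beta\in(0,1)$ satisfy $O^{3\beta}\subset\Omega$. These will be chosen in Section \ref{sec:grad}. The function
\[
d(\lambda,u)=\inf\{|\lambda-\lambda'|+D(u;\bW,y)\mid(\lambda',\bW)\in\cX,\ y\in(\R^N)^\ell\}
\]
is $1$-Lipschitz for the norm $|\lambda|+|u|_2$. For $0<\rho<\min\{1,\rho_0/4\}$ we work in the closed set
\[
\cU=\{(\lambda,u)\in\R\times\mathcal A\mid d(\lambda,u)\le2\rho,\ \ \e\Upsilon(u)\subset O^{3\beta}\}.
\]
We always take $\rho$ small. In particular, $\min_\cK\lambda-1\le\lambda\le\Lambda-2\sigma$ and $|u|_2\le\sqrt\alpha+1$ on $\cU$.

By uniform decay in $\cB$, there is $L_0$ such that, for $(\lambda,u)\in\cU$, the part of $\{u>\delta\}$ at distance at least $L_0$ from the centers has measure at most $36\rho^2/\delta^2$. For small $\rho$, the H\"older and Sobolev inequalities then give
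\begin{equation}\label{eq:small}
C_0\int_{\{u>\delta\}}\zeta^2u^2\le\tfrac12|\nabla(\zeta u)|_2^2+\sigma|\zeta u|_2^2
\end{equation}
for every bounded Lipschitz function $\zeta$ vanishing within distance $L_0$ of the centers.

\subsection{Concentration compactness}

\begin{proposition}\label{prop:cc}
Let $\rho$ be small. Suppose that $\e_n\to0$, and that $z_n=(\lambda_n,u_n)\in\cU$ satisfy $\Gamma(z_n)\to E_*$ and $|\nabla\Gamma(z_n)|\to0$, with arbitrary radii $R_n$. Then, along a subsequence, there are $(\lambda,\bW)\in\cT$ and $y^n\in(\R^N)^\ell$ such that
\[
\lambda_n\to\lambda,\qquad D(u_n;\bW,y^n)+\Big\|u_n-\sum_jW_j(\cdot-y_j^n)\Big\|\to0,\qquad\e_ny_j^n\to x_j\in O^{3\beta},
\]
and $\lambda(W_j)=\lambda-V(x_j)$ for all $j$.
\end{proposition}

\begin{proof}
We may assume that $\lambda_n\to\lambda$. Testing the equation with $u_n$ shows that $\|u_n\|$ is bounded. For $L\ge L_0$, let $\zeta_n$ vanish within distance $L$ of the centers, equal $1$ beyond distance $2L$, and satisfy $|\nabla\zeta_n|\le1/L$. Test with $\zeta_n^2u_n$ and use \eqref{eq:fe} and \eqref{eq:small}. This gives
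\begin{equation}\label{eq:tail}
\tfrac12|\nabla(\zeta_nu_n)|_2^2+\sigma|\zeta_nu_n|_2^2\le CL^{-2}+o(1).
\end{equation}

Divide the centers into groups, so that distances stay bounded within a group and diverge between groups. Let $p^n$ be a center in one group, with $\e_np^n\to\bar x\in O^{3\beta}$. The sequence $u_n(\cdot+p^n)$ is bounded in $H^2_{\rm loc}$. So it converges in $H^1_{\rm loc}$ to a solution $0\le W\le K$ of
\[
-\Delta W=\bar f(W)+(\lambda-V(\bar x))W.
\]
The Lipschitz constant of $W$ is bounded independently of $\rho$. Also, $W$ is within $3\rho$ in $L^2$ of a nonempty sum of translated elements of $\cB$, each at most $K-2$, whose overlaps are at most $3\rho$. For small $\rho$ it follows that $0\ne W\le K-1$. Hence $W$ solves \eqref{eq:auto}, and by Lemma \ref{lem:bump} it is a sum of translated elements of $\cB$ with disjoint positivity sets.

We collect these bumps over all groups. By \eqref{eq:tail} we obtain the stated convergence, and by Lemma \ref{lem:match} there are exactly $\ell$ bumps. Since $M(u_n)\to\alpha$, their masses add up to $\alpha$. Finally,
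\[
\Gamma(z_n)=\int\Big(\tfrac12f_{\e_n}(x,u_n)u_n-F_{\e_n}(x,u_n)\Big)+\frac{\lambda_n\alpha}2+o(1)\to\sum_jS_{\lambda(W_j)}(W_j)+\frac{\lambda\alpha}2 .
\]
Here the tails do not contribute, by \eqref{eq:L1}, \eqref{eq:tail} and $|u_n|_1\le C_1$. As $V\le0$ in $\Omega$, we conclude that $(\lambda,\bW)\in\cT$.
\end{proof}

We call any $(\lambda,\bW)$ obtained in this way a \emph{limit tuple}.

\section{Existence of critical points}

\subsection{Gradient estimates}\label{sec:grad}

\begin{proposition}\label{prop:grad}
Let $\eta>0$. One can choose $\cX$, $O$, $\beta$, a small $\rho$, and $\nu>0$ so that $O^{3\beta}\subset\cV^\eta$, every limit tuple lies within $\eta$ of $\cK_*$, and the following holds for small $\e$. If $z\in\cU$ and $|\Gamma(z)-E_*|\le\nu$, then
\begin{enumerate}
\item $|\nabla\Gamma(z)|\ge\nu$ if $d(z)\ge\rho$;
\item $|\nabla\Gamma(z)|\ge\nu\e$ if some center $p$ satisfies $\dist(\e p,O)\ge\beta$.
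\end{enumerate}
\end{proposition}

\begin{proof}
Once $\cX,O,\beta,\rho$ are fixed, the failure of (i) or (ii) for every $\nu$ produces a sequence as in Proposition \ref{prop:cc}. If (i) fails, it satisfies $d(z_n)\ge\rho$. If (ii) fails, it satisfies $|\nabla\Gamma(z_n)|=o(\e_n)$ and $x_j\notin O$ for some $j$. We choose the parameters so as to exclude both.

\emph{Case I.} Fix $O$ and $\beta$ with $O^{3\beta}\subset\Omega\cap\cV^\eta$. Then $V\le-\mu$ on $O^{3\beta}\setminus O$ for some $\mu>0$. By Lemma \ref{lem:isolate}, choose $\cX$ within $\min\{\eta,\sigma\}$ of $\cK_*$ and such that $\lambda(W_j)-\lambda<\mu$ on $\cX$. The distance between $\cX$ and $\cT\setminus\cX$ is positive. So by Lemma \ref{lem:match}, every limit tuple belongs to $\cX$ if $\rho$ is small. It follows that $d(z_n)\to0$ and $V(x_j)>-\mu$. Hence $x_j\in O$ for all $j$.

\emph{Case II.} Take $\cX=\cK_*$ and fix a small $\rho$. By \eqref{eq:T}, Lemma \ref{lem:ground}(ii) and compactness, elements of $\cT$ approach $\cK_*$ as $\max_j(\lambda(W_j)-\lambda)\to0$. By (V3), we can choose $O^{3\beta}$ inside any neighborhood of $\cV$, with $\nabla V\ne0$ on $O^{3\beta}\setminus O$. If this neighborhood is small enough, every limit tuple is within $\eta$ of $\cK_*$, and $\limsup d(z_n)<\rho$. This proves (i).

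For (ii) we use the balance argument of \cite{ZZ}. Suppose that $|\nabla\Gamma(z_n)|=o(\e_n)$ and $x_1\notin O$, and put $e=\nabla V(x_1)\ne0$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $x_1$ and vanish near every $x_j\ne x_1$. Put $\chi_n=\chi(\e_n\cdot)$. Testing with $\chi_n\partial_eu_n$, which is bounded in $L^2$, we get
\begin{align*}
\frac{\e_n}2\int\chi_n(\partial_eV)(\e_nx)u_n^2={}&\int(\nabla\chi_n\cdot\nabla u_n)\partial_eu_n\\
&-\int\partial_e\chi_n\Big(\tfrac12|\nabla u_n|^2+\tfrac12(V(\e_nx)-\lambda_n)u_n^2-\bar F(u_n)\Big)+o(\e_n).
\end{align*}
On the support of $\nabla\chi_n$, the $H^1$ norm of $u_n$ tends to $0$. By \eqref{eq:L1} and the $L^1$ bound, the right side is $o(\e_n)$. Therefore $|e|^2\sum_{x_j=x_1}M(W_j)=0$, a contradiction.
\end{proof}

In the rest of this section the parameters are fixed as in Proposition \ref{prop:grad}.

\subsection{Deformation along the heat flow}

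\begin{lemma}\label{lem:deform}
Let $0<\nu_1<\nu\rho\beta/8$ and let $\e$ be small. Suppose that $\Gamma$ has no critical point in $\mathcal W=\cU\cap\{|\Gamma-E_*|\le2\nu_1\}$. Put
\[
\cU_0=\{z=(\lambda,u)\in\cU\mid d(z)<\rho,\ \ \e\Upsilon(u)\subset O^\beta,\ \ \Gamma(z)\le E_*+\nu_1/2\}.
\]
Then there is a continuous homotopy $\Pi_s:\cU_0\to\cU$, $s\in[0,1]$, such that $\Pi_0(z)=z$, $\Gamma(\Pi_1(z))\le E_*-\nu_1/2$, and $\Pi_s(z)=z$ whenever $\Gamma(z)\le E_*-2\nu_1$.
\end{lemma}

\begin{proof}
For fixed $\e$ and $R$, a sequence in $\mathcal W$ with $|\nabla\Gamma|\to0$ is bounded in $\R\times H^2(B_R)$, so a subsequence converges to a critical point. Hence $\inf_{\mathcal W}|\nabla\Gamma|>0$.

Let $\hat f(x,\cdot)$ be the piecewise linear interpolation of $f_\e(x,\cdot)$ on a grid in $[0,K]$ containing $0$, $\delta$ and $K$, extended by constants. It is uniformly Lipschitz in $s$ and satisfies \eqref{eq:fe}. It tends to $f_\e$ uniformly on $B_R\times[0,K]$ as the mesh tends to $0$. For a fine grid, the corresponding functional $\hat\Gamma$ satisfies $|\hat\Gamma-\Gamma|\le\nu_1/2$ on $\cU$ and $|\nabla\hat\Gamma|\ge\frac12|\nabla\Gamma|$ on $\mathcal W$. The system
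\[
\partial_tu=\Delta u+\hat f(x,u)+\lambda u,\qquad\dot\lambda=\tfrac12\big(M(u)-\alpha\big)
\]
generates a continuous local semiflow on $\R\times H_0^1(B_R)$, whose orbits exist as long as they stay bounded \cite[Chapter 3]{He}. Along an orbit, $-\frac{\mathrm d}{\mathrm dt}\hat\Gamma=|\nabla\hat\Gamma|\,|\dot z|=|\nabla\hat\Gamma|^2$.

Start at $z\in\cU_0$. As long as $d\le2\rho$, the maximum principle and \eqref{eq:fe} give $0\le u\le K$ and
\[
\frac{\mathrm d}{\mathrm dt}|u|_1\le-2\sigma|u|_1+\frac{C_0}\delta|u|_2^2 .
\]
So $u$ stays in $\mathcal A$. The orbit can therefore leave $\cU$ only after $d$ has increased from $\rho$ to $2\rho$, or after the distance of a center from $O/\e$ has increased from $\beta/\e$ to $3\beta/\e$.

Suppose that one of these happens while $\hat\Gamma\ge E_*-\nu_1$. The first requires length at least $\rho/2$ in $\R\times L^2$, so by Proposition \ref{prop:grad}(i) it lowers $\hat\Gamma$ by at least $\nu\rho/4$. For the second, note that on a piece of orbit of length $\rho$ one tuple remains admissible, so each center moves by at most $2r_0<2$. Hence the second requires length at least $\rho\beta/(2\e)$. By Proposition \ref{prop:grad}(ii), it lowers $\hat\Gamma$ by at least $\nu\rho\beta/4$. Both amounts exceed $2\nu_1$, a contradiction.

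Thus the orbit stays in $\mathcal W$, which is bounded in $\R\times H_0^1$, up to the first time $T(z)\ge0$ at which $\hat\Gamma\le E_*-\nu_1$. This time is finite. It depends continuously on $z$, because there is no equilibrium in $\cU$ at that level. Define $\Pi_s(z)$ as the position at time $sT(z)$.
\end{proof}

\subsection{Existence of a critical point}

Fix a small $\tau\in(0,\delta)$, and choose $L$ such that $U_0=\tau$ on $|x|=L$. Two translates of $U_0$ whose centers are at least $2L$ apart have overlap at most $|U_0\wedge\tau|_2$. We take $\tau$ so small that $\ell^2|U_0\wedge\tau|_2<\rho/2$. Then we choose a path $\gamma$ as in Lemma \ref{lem:ground}(iv) in a sufficiently small neighborhood of $U_0$; in particular $|\gamma(t)-U_0|_\infty\le\tau/2$. Put
\[
A=\{p\in(O/\e)^\ell\mid|p_i-p_j|>2L\text{ for }i\ne j\}\times(-1,1)^\ell,
\]
and for $(p,t)\in\overline A$ define
\[
w_{p,t}=\max_j\gamma(t_j)(\cdot-p_j),\qquad z_0(p,t)=\big(\lambda_0,(w_{p,t}-\e)^+\big).
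\]
The function $(w_{p,t}-\e)^+$ is supported within distance $C|\log\e|$ of the points $p_j$, and hence in $\Omega/\e$. It differs from $w_{p,t}$ by $o(1)$ in $L^1\cap L^2$. So for small $\e$ the map $z_0:\overline A\to\cU$ is continuous, $d(z_0)<\rho$, and $p$ is an admissible tuple.

\begin{lemma}\label{lem:upper}
As $\e\to0$, $\max_{\overline A}\Gamma(z_0)\le E_*+o(1)$. There is $\nu_0>0$ such that $\max_{\partial A}\Gamma(z_0)\le E_*-\nu_0$ for small $\e$.
\end{lemma}

\begin{proof}
Write $S=S_{\lambda_0}$. We use the identity
\[
S(u\vee v)=S(u)+S(v)-S(u\wedge v).
\]
The minimum of any two of the functions $\gamma(t_j)(\cdot-p_j)$ is at most $2\delta$, and $S(v)\ge\sigma|v|_2^2$ when $0\le v\le2\delta$. Add the functions one at a time, starting with any pair $i\ne j$. This gives
\[
S(w_{p,t})\le\sum_nS(\gamma(t_n))-\sigma\big|\gamma(t_i)(\cdot-p_i)\wedge\gamma(t_j)(\cdot-p_j)\big|_2^2,
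\]
where the last term is absent if $\ell=1$. Moreover,
\[
\Gamma(z_0(p,t))\le S(w_{p,t})+\frac{\lambda_0\alpha}2+\frac12\int V(\e x)\big((w_{p,t}-\e)^+\big)^2+o(1).
\]
Since $V\le0$ in $\Omega$ and $\ell S(U_0)+\lambda_0\alpha/2=E_*$, the first claim follows.

On $\partial A$ there are three possibilities. If $t_j=\pm1$, then $S(\gamma(t_j))<S(U_0)$. If $\e p_j\in\partial O$, the potential term is at most $-c$, because $\max_{\partial O}V<0$. If $|p_i-p_j|=2L$, both functions are at least $\tau/2$ at the midpoint. Since they are uniformly Lipschitz, their overlap is at least $c$. In each case we gain an amount independent of $\e$.
\end{proof}

Fix $x_0\in\cV$ and a unit vector $e_1$. Put $P_j=x_0/\e+4j\e^{-1/2}e_1$, and let $G_j$ be the set of points closer to $P_j$ than to any other $P_i$.

\begin{lemma}\label{lem:lower}
Suppose that $z=(\lambda,u)\in\cU$ has centers $P_1,\dots,P_\ell$ and that $\int_{G_j}u^2=m$ for all $j$. Then $\Gamma(z)\ge E_*-o(1)$ as $\e\to0$, uniformly in such $z$.
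\end{lemma}

\begin{proof}
Since $M(u)=\alpha$, the value $\Gamma(z)$ does not depend on $\lambda$. Since $|u|_1\le C_1$, there is $r\in[\frac12\e^{-1/2},\e^{-1/2}]$ such that the integral of $u$ over the shells $\{r<|x-P_j|<r+1\}$ is $O(\sqrt\e)$. Choose uniformly Lipschitz functions $\zeta_0,\dots,\zeta_\ell\ge0$ with $\sum\zeta_j^2=1$ such that, for $j\ge1$, $\zeta_j=1$ on $B(P_j,r)$ and $\zeta_j=0$ outside $B(P_j,r+1)$.

We have $\sum_j|\nabla(\zeta_ju)|^2=|\nabla u|^2+u^2\sum_j|\nabla\zeta_j|^2$. All localization errors are thus bounded by $Cu$ on the shells. Also $V(\e x)\to0$ uniformly on the balls $B(P_j,r+1)$, and $\bar F\le F$. Hence
\[
\Gamma(z)\ge\sum_{j\ge1}J(\zeta_ju)+\Big(\frac12|\nabla(\zeta_0u)|_2^2-\int F_\e(x,\zeta_0u)\Big)-o(1).
\]
By \eqref{eq:fe} and \eqref{eq:small}, the bracket is at least $\frac{\Lambda-\sigma}2M(\zeta_0u)$. The masses $m_j=M(\zeta_ju)$, $j\ge1$, satisfy $m_j\le m$ and
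\[
\sum_{j\ge1}(m-m_j)=M(\zeta_0u)\le9\rho^2+o(1).
\]
As $\rho$ is small, Lemma \ref{lem:ground}(iii) gives $J(\zeta_ju)\ge E_m-\frac{\Lambda-\sigma}2(m-m_j)$. Adding these inequalities completes the proof.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $\nu_1>0$ be small. For all sufficiently small $\e$ and every $R$ with $B_R\supset\Omega/\e$, the functional $\Gamma$ has a critical point in $\cU$ with $|\Gamma-E_*|\le2\nu_1$.
\end{proposition}

\begin{proof}
Suppose not, with $2\nu_1\le\nu_0$. By Lemmas \ref{lem:deform} and \ref{lem:upper}, the homotopy $(\lambda_s,u_s)=\Pi_s\circ z_0$ is defined on $\overline A$ and is stationary on $\partial A$. Label the centers at $s=0$ so that $|\Upsilon_j-p_j|\le r_0$. Ordered tuples of distinct points form a covering space of the unordered ones, so this labeling extends continuously to all $s$. Define
\[
\mathcal F_s(p,t)=\Big(\big(\Upsilon_j(u_s)-P_j\big)_j,\ \Big(\int_{G_j}u_s^2-m\Big)_j\Big)\in(\R^N)^\ell\times\R^\ell .
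\]

We claim that the linear homotopy between $\mathcal F_0$ and $(p,t)\mapsto(p-P,t)$ has no zero on $\partial A$. At such a zero we would have $|p_j-P_j|\le r_0$ for all $j$. This forces $t_j=\pm1$ for some $j$. But then $\int_{G_j}u_0^2-m=M(\gamma(t_j))-m+o(1)$ has the sign of $t_j$, a contradiction.

Hence $\deg(\mathcal F_1,A,0)=\deg(\mathcal F_0,A,0)=1$, and $\mathcal F_1$ has a zero. There, Lemma \ref{lem:lower} gives $\Gamma\ge E_*-o(1)$, while Lemma \ref{lem:deform} gives $\Gamma\le E_*-\nu_1/2$. This is impossible for small $\e$.
\end{proof}

\section{Completion of the proof of Theorems \ref{th:1}--\ref{th:3}}

\textbf{Step 1. Solutions of the penalized problem in $\R^N$.} Define
\[
\Theta_\e(\lambda,u)=\min\Big\{|\lambda-\lambda'|+\Big\|u-\sum_jU_j(\cdot-y_j)\Big\|+D(u;\boldsymbol U,y)+\sum_j\dist(\e y_j,\cV)\Big\},
\]
where the minimum is over $(\lambda',\boldsymbol U)\in\cK_*$ and $y\in(\R^N)^\ell$. Given $\eta>0$, fix the parameters by Proposition \ref{prop:grad}. By Proposition \ref{prop:cc}, if $\nu_1$ and then $\e$ are small, the critical points of Proposition \ref{prop:crit} satisfy $\Theta_\e\le C\eta$ for every $R$. Here $C$ is independent of $\eta$.

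Keep $\e$ fixed and let $R\to\infty$. Outside $\Omega/\e$ the critical points satisfy $\Delta u\ge2\sigma u$, so they decay exponentially, uniformly in $R$. A subsequence converges in $L^2\cap C^1_{\rm loc}$ and weakly in $H^1$, and the bound on $\Theta_\e$ is preserved. Letting $\eta\to0$ slowly with $\e$, we obtain for every small $\e$ a pair $(\lambda_\e,u_\e)$ with
\[
-\Delta u_\e=f_\e(x,u_\e)+\lambda_\e u_\e\ \text{ in }\R^N,\qquad0\le u_\e\le K,\qquad M(u_\e)=\alpha,\qquad\Theta_\e(\lambda_\e,u_\e)\to0.
\]
Let $\boldsymbol U$ and $y$, which depend on $\e$, attain the minimum, and put $x_\e^j=\e y_j$. Since $\cK_*$ is compact, (ii) holds, with equal profiles in Case I. Also $\dist(x^j_\e,\cV)\to0$.

\medskip\noindent\textbf{Step 2. Decay.} We have $-\Delta u_\e\le Cu_\e$ in $\R^N$, and $u_\e$ is uniformly Lipschitz within bounded distance of the points $y_j$. By the subsolution estimate,
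\begin{equation}\label{eq:unif}
\Big|u_\e-\max_jU_j(\cdot-y_j)\Big|_\infty+\sum_{i<j}\big|U_i(\cdot-y_i)\wedge U_j(\cdot-y_j)\big|_\infty\to0 .
\end{equation}
In particular $u_\e\le K-1$, so $\bar f(u_\e)=f(u_\e)$. Put $d_\e(x)=\min_j|x-y_j|$. There is $R_0$, independent of $\e$, such that $u_\e\le\delta$ where $d_\e\ge R_0$. By \eqref{eq:delta} and the definition of $f_\e$,
\begin{equation}\label{eq:sub}
\Delta u_\e\ge(\kappa(u_\e)-\lambda_\e)u_\e\ge c\big(1+k^+(u_\e)\big)u_\e\qquad\text{where }0<u_\e\le3\delta .
\end{equation}

Suppose that $u_\e\le s\le\delta$ in $B(x,r)$, where $r^2=2N/\big(c(1+k^+(s))\big)$. Since $k$ is nonincreasing, comparison with $\frac s2(1+|\cdot-x|^2/r^2)$ gives $u_\e(x)\le s/2$. Put $s_i=2^{-i}\delta$. By induction, $u_\e\le s_i$ where $d_\e\ge R_i$, with
\[
R_{i+1}=R_0+C\sum_{n=0}^i\big(1+k^+(s_n)\big)^{-1/2}\le R_0+C\varrho(s_i).
\]
If $s_{i+1}<u_\e(x)\le s_i$, then $d_\e(x)<R_{i+1}$. Therefore
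\begin{equation}\label{eq:decay}
d_\e(x)\le R_0+C\varrho(u_\e(x))\qquad\text{whenever }u_\e(x)>0.
\end{equation}
This is (iii).

\medskip\noindent\textbf{Step 3. Removal of the penalization.} Let $\e x\notin\Omega$ and $u_\e(x)>0$. Then $d_\e(x)\ge c\e^{-1}(1+|\e x|)$ and $u_\e(x)\le\delta$. For small $\e$, \eqref{eq:decay} gives $\varrho(u_\e(x))\ge C_V(1+|\e x|)$. By \eqref{eq:delta}, $f_\e(x,u_\e)=f(u_\e)-V(\e x)u_\e$. Hence $u_\e$ solves \eqref{eq:scaled}, and $v_\e=u_\e(\cdot/\e)$ solves \eqref{eq:main}.

\medskip\noindent\textbf{Step 4. The number of peaks.} Fix $s\in(0,\delta]$. By \eqref{eq:unif}, for small $\e$ the balls $\{U_j(\cdot-y_j)>s/2\}$ are disjoint and cover $\{u_\e>s\}$. Moreover $u_\e>s$ on the smaller balls $\{U_j(\cdot-y_j)>2\delta\}$. By \eqref{eq:sub}, each component of $\{u_\e>s\}$ contains a point where $u_\e\ge3\delta$, so it meets one of the smaller balls. This proves (i) and completes the proof.\qed

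\begin{remark}\label{rem:recover}
Assume (F4), and let $f$ and $V$ be locally H\"older continuous in $(0,\infty)$ and $\Omega$. By Schauder estimates, $u_\e(\cdot+y_j)$ converges along subsequences to a ground state $U$ in $C^2_{\rm loc}(\{U>0\})$. We have $U''(0)<0$, and $U'<0$ elsewhere in this set. So $v_\e$ has exactly $\ell$ positive local maxima, which can be taken as the points $x_\e^j$. Under (F5), $v_\e>0$ by the strong maximum principle \cite{Va}. Also $\varrho(s)\le C|\log s|^{1/2}$ in that case, so (iii) gives $v_\e\le C\sum_je^{-c\e^{-2}|x-x_\e^j|^2}$. These are the remaining conclusions of \cite[Theorem 1.2]{ZZ}.
\end{remark}

\begin{remark}\label{rem:sharp}
The function $f(s)=s^{1+4/N}+s\log s$ satisfies (F1)--(F5) with $c_0=1$. If $u=aQ$ with $a\ge1$, then $J(t^{N/2}u(t\,\cdot))\le C-\frac N4M(u)\log t\to-\infty$ as $t\to\infty$. So there is no ground state of mass $m\ge m_*$, and the conclusion of Theorem \ref{th:1} fails for $\alpha\ge\ell m_*$. For $N=1$, other profiles do not help either. A bump of height $a$ has mass
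\[
2\int_0^a\frac{s\rd s}{\sqrt{\frac13(a^4-s^4)+\log(a/s)}}<\frac{\sqrt3\,\pi}2=m_*,
\]
so no $\ell$ bumps have total mass $\alpha\ge\ell m_*$.
\end{remark}

\begin{remark}\label{rem:touch}
Let $V(x)=-|x|^2$ and $\varrho(0^+)<\infty$. By (iii), each component $G$ of $\{v_\e>0\}$ has diameter $O(\e)$. Testing the equation with $1_G\nabla v_\e$ gives $\int_Gxv_\e^2=0$. Hence $x_\e^j=O(\e)$ for all $j$, and the rescaled peaks stay at bounded distance from each other.
\end{remark}

\section{Appendix}

\subsection{Symmetry and decay: proof of Lemma \ref{lem:bump}}

We recall the facts that we need from Brock \cite{Br}. Let $u\ge0$ be Lipschitz and supported in $B_R$. Let $u^t$, $t\ge0$, be its continuous Steiner symmetrization with respect to a hyperplane through $0$.
\begin{enumerate}
\item[(B1)] $u^t$ is supported in $B_R$ and equimeasurable with $u$. The map $u\mapsto u^t$ commutes with composition by continuous nondecreasing functions vanishing at $0$. Moreover $|\nabla u^t|_2\le|\nabla u|_2$ and $|u^t-u|_\infty\le tR|\nabla u|_\infty$.
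\item[(B2)] (\cite[Theorems 6.1 and 6.2]{Br}) Suppose that $u$ is $C^1$ on $\{u>0\}$ and that $|\nabla u|_2^2-|\nabla u^t|_2^2=o(t)$ for every such hyperplane. Then $\{u>0,\ \nabla u\ne0\}$ is a disjoint union of open annuli. In each annulus, $u$ is radial about the center and strictly decreasing. In the hole, which may be a point, $u$ is at least its value on the inner boundary.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:bump}]
Write $h=h_\lambda$ and $H=H_\lambda$.

\textbf{Step 1. Reductions.} Since $\Delta W$ is bounded, $\nabla W$ is bounded and uniformly H\"older continuous, and $W\to0$ at infinity. Comparing $W$ with its nonnegative harmonic replacement in $B(x,r)$ gives $|\nabla W(x)|\le C(W(x)/r+r)$ for all $r>0$. Hence
\begin{equation}\label{eq:glaeser}
|\nabla W|^2\le CW.
\end{equation}
Where $W\le3\delta$ we have $\Delta W\ge cW$. So $W$ decays exponentially, and for $0\le s\le2\delta$ every component of $\{W>s\}$ contains a point where $W\ge3\delta$. Since $W$ is Lipschitz and in $L^2$, there are finitely many such components. By \eqref{eq:glaeser}, the restriction of $W$ to a component of $\{W>0\}$, extended by zero, is again a solution. For (i) and (ii) we may therefore assume that $\{W>0\}$ is connected.

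Let $N=1$. Then $W'^2=-2H(W)$, so $W$ increases strictly until it reaches the first positive zero $a$ of $H$, and $h(a)\ge0$. In fact $h(a)>0$, by (F4) or, in the Lipschitz case, by uniqueness for the Cauchy problem. So $W$ then decreases symmetrically. This proves (i) and (ii) for $N=1$. In Steps 2 and 3 we assume $N\ge2$.

\textbf{Step 2. Local symmetry.} Put $a_i=2^{-i}|W|_\infty$ and $w_i=(W-a_i)^+\wedge a_i$ for $i\ge1$, so that $W=\sum_iw_i$. The function $w_i$ is supported in $B_{Ci}$, and $|\nabla w_i|\le C2^{-i/2}$ by \eqref{eq:glaeser}. By (B1), $W^t=\sum_iw_i^t$ is equimeasurable with $W$, $|\nabla W^t|_2^2=\sum_i|\nabla w_i^t|_2^2$, and
\[
|W^t-W|\le t\,\Xi,\qquad\Xi=C\sum_ii2^{-i/2}1_{B_{Ci}}\in L^1\cap L^\infty .
\]
By convexity, the equation, and the uniform continuity of $h$ on bounded sets,
\[
|\nabla W^t|_2^2-|\nabla W|_2^2\ge2\int h(W)(W^t-W)=2\int\big(H(W^t)-H(W)\big)+o(t)=o(t).
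\]
Each difference $|\nabla w_i|_2^2-|\nabla w_i^t|_2^2$ is nonnegative. So (B2) applies to every partial sum $(W-a_i)^+$. Letting $i\to\infty$, we see that each component of $\{\nabla W\ne0\}$ is an annulus as in (B2), possibly with infinite outer radius.

\textbf{Step 3. The low level sets.} Consider an annulus which meets $\{W<2\delta\}$. The flux $r^{N-1}|W'|$ increases as $r$ decreases, as long as $W\le3\delta$, and it vanishes at the inner boundary. So the inner value is at least $3\delta$, and the level sphere $\{W=2\delta\}$ in this annulus bounds a component of $\{W>2\delta\}$. Hence there are finitely many such annuli $A_1,\dots,A_n$. None lies in the hole of another, so their outer balls $B^1,\dots,B^n$ are disjoint.

Since $\Delta W>0$ on $\{0<W<2\delta\}$, the critical points have no interior there. This set is therefore contained in $\bigcup\overline{A_i}$. If $W$ were positive on $\partial B^1$, it would follow that $\partial B^1\subset\bigcup_{i\ge2}\overline{B^i}$. This is impossible, because each $\overline{B^i}$ meets $\partial B^1$ in at most one point. So $\{W>0\}=B^1$, which may be $\R^N$, and $W\wedge2\delta$ is radially nonincreasing about the center of $A_1$.

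Now assume (F4), and let $a$ be the inner value of $W$ on $A_1$. The energy $\frac12W'^2+H(W)$ decreases strictly to $0$ across $A_1$, so $H(a)>0$. By (F4), $h>0$ on $[a,\infty)$. As the flux through the inner boundary vanishes, the hole must be a point. This proves (i) and (ii).

\textbf{Step 4. Compactness.} For the family in (iii), $\delta$ can be chosen uniformly. The sets $\{W>2\delta\}$ are balls centered at $0$ with bounded radii, so the exponential decay is uniform. Elliptic estimates and \eqref{eq:glaeser} give relative compactness. Any limit is a solution with $\max W\ge3\delta$ and with $W\wedge2\delta$ radially nonincreasing, so it is a bump. The continuity statements follow by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unique}}

\textbf{The case $N=1$.} Put $g(s)=f(s)/s$ and $G(s)=2F(s)/s^2$, so that $G'=2(g-G)/s$. By Step 1 above, a bump is determined by its multiplier. Its height $a$ is the first solution of $G(a)=-\lambda$, and
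\[
M=2\int_0^a\frac{s\rd s}{\sqrt{-\lambda-G(s)}},\qquad S_\lambda=2\int_0^as\sqrt{-\lambda-G(s)}\rd s .
\]
Since $G'(a)=2h_\lambda(a)/a^2>0$, the height is locally a decreasing $C^1$ function of $\lambda$. Also $\mathrm dS_\lambda/\mathrm d\lambda=-M/2$, which is the formula for $\mathrm db/\mathrm d\lambda$.

Fix $s_1$ slightly below $U(0)$. The part of $M$ coming from $(0,s_1)$ is Lipschitz in $\lambda$. The rest is
\[
2\int_0^{a-s_1}\frac{(a-t)\rd t}{\sqrt{G(a)-G(a-t)}} .
\]
Here $G(a)-G(a-t)\ge ct$. Since $g$ is increasing or locally Lipschitz, $G'(a)-G'(a-t)\ge-Ct$. Hence $e^{Ca}(G(a)-G(a-t))$ is nondecreasing in $a$. It follows that $M(a')-M(a)\le C(a'-a)$ for $a'>a$, as required.

\medskip\noindent\textbf{The case $N\ge2$.} We shall prove that bumps $W_1,W_2$ near $U$, with multipliers $\lambda_1,\lambda_2$, satisfy
\begin{equation}\label{eq:lip}
|W_1-W_2|_1\le C|\lambda_1-\lambda_2| .
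\end{equation}
This gives injectivity and the Lipschitz continuity of $M$. Testing both equations with $w=W_1-W_2$ gives
\[
J(W_1)-J(W_2)=\tfrac12\int(\lambda_1W_1+\lambda_2W_2)w+\int\Big(\tfrac12\big(f(W_1)+f(W_2)\big)w-F(W_1)+F(W_2)\Big).
\]
As $W_1\to W_2$, the right side is $\frac{\lambda_2}2(M(W_1)-M(W_2))+o(|w|_1)$. Since $b=J-E_m+\frac\lambda2(m-M)$, the formula for $\mathrm db/\mathrm d\lambda$ also follows from \eqref{eq:lip}.

Because $f$ need not be differentiable, we use the height as the independent variable, as in \cite{PS}. For a bump $W$ and $0<s<W(0)$, define $r(s)$ by $W(r(s))=s$, and put $p(s)=|W'(r(s))|$. With $h=h_{\lambda(W)}$,
\begin{equation}\label{eq:inv}
\frac{\mathrm dr}{\mathrm ds}=-\frac1p,\qquad\frac{\mathrm dp}{\mathrm ds}=-\frac{h(s)}p+\frac{N-1}r .
\end{equation}
This system is smooth in $(r,p,\lambda)$. For a small $s_0$, to be fixed in Step 1, put
\[
\mathsf e=|r_1(s_0)-r_2(s_0)|+|\lambda_1-\lambda_2| .
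\]
The neighborhood of $U$ will be shrunk whenever necessary.

\textbf{Step 1. The tail.} We claim that for each $s_1<U(0)$,
\begin{equation}\label{eq:ratio}
|r_1/r_2-1|+|p_1/p_2-1|\le C(s_1)\,\mathsf e\qquad\text{on }(0,s_1].
\end{equation}
Put $n=2N-2$. By \eqref{eq:inv}, $\frac{\mathrm d}{\mathrm ds}(r^np^2)=-2r^nh$, and $r^np^2\to0$ as $s\to0$. So for $s\le s_0$,
\begin{equation}\label{eq:fix}
p(s)^2=2\int_0^s\big(1+X(t,s)\big)^n|h(t)|\rd t,\qquad X(t,s)=\frac1{r(s)}\int_t^s\frac1p .
\end{equation}
On $(0,s_0]$ the function $p/r$ is increasing. With $H=H_{\lambda(W)}$, it follows that
\begin{equation}\label{eq:theta}
0\le p^2-2|H|=n\int_0^s\frac pr\le n\vartheta p^2,\qquad\text{where }\ \vartheta=\sup_{s\le s_0}\frac s{pr}\le\frac1{r(s_0)\sqrt{k(s_0)-\lambda}} .
\end{equation}
For $W=U$, the last bound tends to $0$ as $s_0\to0$. Indeed, $k(s_0)\to\infty$ if $\lambda_*=\infty$. If $\lambda_*=0$, then $U>0$ by the strong maximum principle, and $r(s_0)\to\infty$. So we can fix $s_0$ such that $\vartheta$ is as small as we wish for all bumps near $U$.

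Let $Y=\sup_{(0,s_0]}|\log(p_1/p_2)|$. Since $|h_{\lambda_1}-h_{\lambda_2}|\le C\mathsf e|h_{\lambda_1}|$ on $(0,s_0]$, \eqref{eq:theta} gives $Y\le1$. From $r(s)=r(s_0)+\int_s^{s_0}1/p$ we get
\[
|\log(r_1/r_2)|\le Y+C\mathsf e,\qquad|\log(X_1/X_2)|\le2Y+C\mathsf e .
\]
The polynomial $(1+X)^n-1$ has nonnegative coefficients. Hence, with $C_N$ depending only on $N$,
\[
|(1+X_1)^n-(1+X_2)^n|\le(C_NY+C\mathsf e)\big((1+X_2)^n-1\big).
\]
By \eqref{eq:fix},
\[
|p_1^2-p_2^2|\le(C_NY+C\mathsf e)\big(p_2^2-2|H_{\lambda_2}|\big)+C\mathsf e\,p_1^2 .
\]
With \eqref{eq:theta} this gives $Y\le C_N'\vartheta Y+C\mathsf e$, and so $Y\le C\mathsf e$. This proves \eqref{eq:ratio} on $(0,s_0]$. On $[s_0,s_1]$ it follows from \eqref{eq:inv} and Gronwall's lemma.

\textbf{Step 2. The core.} Since $h_{\lambda(U)}(U(0))>0$, we have $cr\le-W_i'(r)\le Cr$ on a small interval $[0,\bar r]$. By (F4), the increasing function $\varphi(s)=C(f(s)/s+s)$ satisfies $|h_{\lambda_1}(s)-h_{\lambda_1}(t)|\le|\varphi(s)-\varphi(t)|$ for $s,t$ near $U(0)$. Let $\varpi$ be its modulus of continuity there. Put $q=(\varphi(W_1)-\varphi(W_2))/w\ge0$ where $w\ne0$, and $q=0$ elsewhere. We claim that
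\[
\int_0^rq(t)\,t\rd t\le C\varpi(Cr^2)\qquad\text{for }r\le\bar r.
\]
If $\varphi$ is smooth, then $q\le\int_0^1\varphi'(W_2+\mu w)\rd\mu$ and $t\le-C(W_2+\mu w)'(t)$, so the claim follows by integrating in $t$. The general case follows by mollification and Fatou's lemma.

The radial equation for $w$ gives
\[
\int_0^{\bar r}|w'|\le\sup_{[0,\bar r]}|w|\int_0^{\bar r}r^{1-N}\int_0^rq(t)t^{N-1}\rd t\rd r+C\mathsf e .
\]
The double integral is at most $C\varpi(C\bar r^2)$ if $N\ge3$, and at most $C\int_0^{\bar r}\varpi(Cr^2)\rd r/r$ if $N=2$. This is the only place where the Dini condition is used. We fix $\bar r$ so that the double integral is at most $\frac12$. By \eqref{eq:ratio},
\begin{equation}\label{eq:core}
\sup_{[0,\bar r]}|w|\le2|w(\bar r)|+C\mathsf e\le C\mathsf e .
\end{equation}
For a fixed $s_1\in(U(\bar r),U(0))$ we also have $\int_{|x|>\bar r}|w|\le C\int_0^{s_1}|r_1^N-r_2^N|\rd s\le C\mathsf e$. Hence $|w|_1\le C\mathsf e$.

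\textbf{Step 3. A Jacobi field.} It remains to show that $\mathsf e\le C|\lambda_1-\lambda_2|$. If not, there are pairs of bumps tending to $U$ with $\mathsf e>0$ and $|\lambda_1-\lambda_2|/\mathsf e\to0$. By \eqref{eq:ratio}, along a subsequence $(r_1-r_2,p_1-p_2)/\mathsf e$ converges locally uniformly on $(0,U(0))$. The limit $(\xi,\pi)$ solves the linearization of \eqref{eq:inv} at $U$, and $|\xi(s_0)|=1$.

From now on $h=h_{\lambda(U)}$, $p=|U'|$ and $\{U>0\}=B_{R_U}$, where $R_U\le\infty$. We regard $\xi$ as a function of $r\in(0,R_U)$. With $\omega=p^2r^{N-1}$, the linearized system becomes $\xi'=-\pi/p$ and
\begin{equation}\label{eq:jacobi}
(\omega\xi')'+(N-1)\omega r^{-2}\xi=0 .
\end{equation}
By \eqref{eq:ratio}, $\xi/r$ and $\xi'$ are bounded away from the origin. The function $\phi=p\xi$ is the pointwise limit of $w/\mathsf e$, so by \eqref{eq:core} it is bounded near the origin. Note that $\omega$ is comparable to $r^{N+1}$ near $0$, and that $r\omega\to0$ as $r\to R_U$.

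The function $\xi$ has a zero. Indeed, suppose that $\xi>0$. Then $\omega\xi'$ decreases strictly to $0$ at $R_U$, so $\xi'\ge cr^{-N-1}$ near $0$. This is incompatible with $\xi>0$. All zeros of $\xi$ are simple.

By \eqref{eq:jacobi} and the equation for $U$,
\[
\big(\omega(r\xi'-\xi)\big)'=-2h(U)\phi\,r^{N-1}.
\]
The boundary terms vanish at $R_U$. They vanish at $0$ as well, because $\xi=O(1/r)$ and, by \eqref{eq:jacobi}, $\omega\xi'$ is bounded there. Hence
\begin{equation}\label{eq:orth}
\int_0^{R_U}h(U)\phi\,r^{N-1}\rd r=0 .
\end{equation}

\textbf{Step 4. Use of minimality.} Let $\psi$ be Lipschitz on $[0,R_U)$ and vanish near $0$. For small $t$, define a radial function $U_t$ by $U_t(r+t\psi(r))=U(r)$, extended by zero. After a change of variables, $J(U_t)$ and $M(U_t)$ are smooth in $t$. Up to the area of the unit sphere,
\[
S_{\lambda(U)}(U_t)=\int_0^{R_U}\Big(\frac{p^2(r+t\psi)^{N-1}}{2(1+t\psi')}-\frac1Nh(U)\,p\,(r+t\psi)^N\Big)\rd r .
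\]
We integrate by parts, using $p'=h(U)-(N-1)p/r$. At $t=0$, the first derivative of this expression vanishes and the second equals $\mathcal Q(\psi)$, while the first derivative of the mass is $2\mathcal L(\psi)$. Here
\[
\mathcal Q(\psi)=\int_0^{R_U}\omega\Big(\psi'^2-\frac{N-1}{r^2}\psi^2\Big)\rd r,\qquad\mathcal L(\psi)=\int_0^{R_U}Up\,\psi\,r^{N-1}\rd r .
\]
Since $U$ minimizes $J$ at fixed mass, the second order Lagrange condition on finite dimensional spaces of such $\psi$ gives $\mathcal Q\ge0$ on $\ker\mathcal L$.

Cut $(0,R_U)$ at finitely many zeros of $\xi$, and let $\tilde\xi$ be a constant multiple of $\xi$ on each piece. We claim that if $\mathcal L(\tilde\xi)=0$, then all the constants are equal. Since $N\ge2$, there are cutoffs $0\le\chi_i\le1$, vanishing near $0$ and equal to $1$ for $r\ge1/i$, with $\int\chi_i'^2r^{N-1}\to0$. By \eqref{eq:jacobi} and the boundedness of $\phi$ near $0$,
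\[
\mathcal Q(\chi_i\tilde\xi)=\int\omega\tilde\xi^2\chi_i'^2\to0,\qquad\mathcal L(\chi_i\tilde\xi)\to0 .
\]
Correct $\chi_i\tilde\xi$ by an $o(1)$ multiple of a fixed test function so that it lies in $\ker\mathcal L$. The Cauchy--Schwarz inequality for $\mathcal Q$ on $\ker\mathcal L$ then gives $\mathcal Q(\tilde\xi,\psi)=0$ for all $\psi\in C_c^\infty(0,R_U)\cap\ker\mathcal L$. So $\tilde\xi$ solves \eqref{eq:jacobi} with a right side proportional to $Upr^{N-1}$. In particular $\tilde\xi$ is $C^1$. As the zeros of $\xi$ are simple, the claim follows.

If $\xi$ had two zeros, we could choose $\tilde\xi\ne0$ vanishing on the first of the three pieces and satisfying $\mathcal L(\tilde\xi)=0$. This contradicts the claim. So $\xi$ has exactly one zero $r_*$. Applying the claim to the two resulting pieces gives $\mathcal L(\xi)=0$, that is, $\int U\phi\,r^{N-1}\rd r=0$.

We finish with a sign argument familiar from nondegeneracy proofs for power nonlinearities, for example \cite{CGNT}. Combining the last identity with \eqref{eq:orth}, we get
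\[
\int_0^{R_U}\Big(\frac{f(U)}U-\frac{f(U(r_*))}{U(r_*)}\Big)U\phi\,r^{N-1}\rd r=0 .
\]
By (F4), both the bracket and $\phi$ change sign exactly at $r_*$. So the integrand has one strict sign for $r\ne r_*$. This contradiction proves \eqref{eq:lip}.\qed

\end{document}
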